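\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{\mathcal{R}_{d}}
\newcommand{\Sp}{\mathcal{S}_{p}}
\newcommand{\J}{\mathcal{J}}

\title{Veronese Invariance of Essential Normality through Two Commutator Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A13; Secondary 14N05, 47B10, 47B47}
\keywords{Arveson--Douglas conjecture, Drury--Arveson space, essential normality, Veronese embedding}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Arici, Ge and Gerontogiannis that the geometric Arveson--Douglas conjecture is invariant under Veronese embeddings. Two commutator identities, valid for any commuting tuple with $\sum_i R_iR_i^*=1$, replace all the estimates of the original argument. As a consequence, the invariance of $p$-essential normality holds for every homogeneous ideal and every $0<p\leq\infty$.
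\end{abstract}

\maketitle

\section{Introduction}

The Arveson--Douglas conjecture \cite{Arv05,Dou06} links the dimension of a projective variety to the size of the commutators of a canonical tuple of operators. Let $H_d^2$ be the Drury--Arveson space and $I$ a homogeneous ideal of $\Rd:=\C[z_1,\ldots,z_d]$. Compressing the coordinate multipliers to $Q_I:=H_d^2\ominus I$ gives commuting operators $R_1,\ldots,R_d$. One calls $Q_I$ \emph{$p$-essentially normal} if every $[R_i^*,R_j]$ lies in the Schatten class $\Sp$, where $\mathcal S_\infty$ stands for the compact operators. For a projective variety $X$ with vanishing ideal $I(X)$ and affine cone $\widehat X$, we put $Q_X:=Q_{I(X)}$.

\begin{conj}[Geometric Arveson--Douglas (GAD) conjecture]
For $X\subset\mathbb P^{d-1}$ and $p>\dim_{\C}\widehat X$, the module $Q_X$ is $p$-essentially normal.
\end{conj}

Early cases include hypersurfaces, due to Guo--Wang \cite{GW08}; unions of linear subspaces, due to Kennedy--Shalit \cite{KS12}; and smooth varieties, due to Engli\v{s}--Eschmeier \cite{EE15}. Arici--Ge--Gerontogiannis \cite[Theorem A and Theorem 3.4]{AGG26} then showed that the conjecture is invariant under the normalised Veronese embeddings $\nu_k$. The purpose of this note is to give a simpler proof of their theorem, in the following form.

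\begin{theoremA}[Theorem \ref{thm:main}]
Let $X\subset\mathbb P^{d-1}$ be a projective variety, $k\geq1$ and $0<p\leq\infty$. Then,
\[
Q_X\text{ is $p$-essentially normal}\iff Q_{\nu_k(X)}\text{ is $p$-essentially normal}.
\]
In particular, the GAD conjecture holds for $X$ exactly when it holds for $\nu_k(X)$.
\end{theoremA}

The proof in \cite{AGG26} first identifies $Q_{\nu_k(X)}$ with the part of $Q_X$ in degrees divisible by $k$, which is the Veronese power in the sense of Ge \cite{Ge25}. The implication $(\Rightarrow)$ then follows from the Leibniz rule. We keep both ideas. The main work in \cite{AGG26} lies in the converse. There, commutator estimates on $H_d^2$ and the Hilbert--Serre theorem transfer the problem to the off-diagonal corners of the multiplication operators, which requires $p>\dim_\C\widehat X$. A recursion for positive operators built from these corners is then solved, and Schatten norms are compared degree by degree.

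The full conjecture has since been proved by Bruce--Dor-On \cite{BD26} and by Ding--Fang--Tang \cite{DFT26}. This gives a second route to the invariance, as both sides are then true for $p>\dim_\C\widehat X$, but a much longer one. The first proof rests on limits of translated ideals in Fock space and H\"ormander's division theorem, and the second on Quot schemes and $\bar\partial$-estimates. We use no result from \cite{AGG26,BD26,DFT26}.

Our contribution is a proof of the converse that takes place inside the quotient module and contains no inequality. It uses the grading, the commutativity of the $R_i$, and Arveson's relation $\sum_iR_iR_i^*=1$ modulo finite rank \cite{Arv98}, which also enters the last step of the proof in \cite{AGG26}. The relation yields the identities \eqref{eq:first} and \eqref{eq:second} below, and these express $[R_i^*,R_j]$ directly through the commutators of the Veronese power. The resulting Proposition \ref{prop:core} can be viewed as a graded relative of classical root theorems, such as Stampfli's theorem that a hyponormal operator with a normal power is normal \cite{Sta62}; see \cite{Sta25} for root problems for tuples. The $KK$-theoretic results of \cite{AGG26} are a separate matter and are not discussed here.

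\section{Preliminaries}

\subsection{The Drury--Arveson space}
The space $H_d^2$ is the completion of $\Rd$ for the inner product in which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. We write $(H_d^2)_n$ for the homogeneous polynomials of degree $n$. By the multinomial theorem,
\begin{equation}\label{eq:kernel}
\big\langle f,\langle\,\cdot\,,\zeta\rangle^n\big\rangle=f(\zeta),\qquad f\in(H_d^2)_n,\ \zeta\in\C^d.
\end{equation}
In particular, the polynomials $\langle\,\cdot\,,\zeta\rangle^n$ span $(H_d^2)_n$. The multiplication operators $M_{z_i}$ are contractions, their adjoints annihilate constants, and $M_{z_i}M_{z_i}^*z^\alpha=(\alpha_i/|\alpha|)z^\alpha$ for $\alpha\neq0$. Hence, $1-\sum_iM_{z_i}M_{z_i}^*$ is the projection onto the constants.

\subsection{Graded Hilbert modules}\label{sec:graded}
By a \emph{graded module} we mean a Hilbert space $Q=\bigoplus_{n\geq0}Q_n$ with commuting bounded operators $R_1,\ldots,R_d$ such that $R_iQ_n\subset Q_{n+1}$. For a word $u=i_1\cdots i_s$ in the letters $1,\ldots,d$, we set $|u|:=s$ and $R_u:=R_{i_1}\cdots R_{i_s}$, with $R_\emptyset:=1$. The $R_u$ with $|u|=k$ are, up to repetition, the monomials $R^\alpha$ with $|\alpha|=k$.

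Fix $k\geq1$. For $m\in\mathbb Z$, let $E_m$ be the projection onto the sum of those $Q_n$ with $n\equiv m\pmod k$. Then,
\begin{equation}\label{eq:grading}
R_iE_m=E_{m+1}R_i,\qquad R_i^*E_{m+1}=E_mR_i^*,\qquad E_{-1}+\cdots+E_{-k}=1.
\end{equation}
The \emph{$k$-th Veronese power} of $Q$ is $Q^{(k)}:=E_0Q$. It reduces every $R^\alpha$ with $|\alpha|=k$.

For a homogeneous ideal $I\triangleleft\Rd$, the space $Q_I$ is graded by $(Q_I)_n=(H_d^2)_n\ominus I_n$, and it is invariant under each $M_{z_i}^*$. So the compressions $R_i$ satisfy $R_i^*=M_{z_i}^*|_{Q_I}$. Consequently, they commute, $R^\alpha$ is the compression of $M_{z^\alpha}$, and
\begin{equation}\label{eq:row}
1-\sum_{i=1}^dR_iR_i^*\quad\text{has rank at most one.}
\end{equation}

\section{Essential normality and Veronese embeddings}

Let $N_k:=\binom{d+k-1}{k}$, and denote the coordinates of $\C^{N_k}$ by $y_\alpha$, where $|\alpha|=k$. The normalised Veronese embedding $\nu_k:\mathbb P^{d-1}\to\mathbb P^{N_k-1}$ is induced by
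\[
\widehat\nu_k:\C^d\to\C^{N_k},\qquad \widehat\nu_k(z):=(\lambda_\alpha z^\alpha)_{|\alpha|=k},\qquad\lambda_\alpha:=\sqrt{k!/\alpha!}.
\]
The multinomial theorem gives $\langle\widehat\nu_k(z),\widehat\nu_k(\zeta)\rangle=\langle z,\zeta\rangle^k$. Consider the substitution homomorphism $\varphi:\mathcal R_{N_k}\to\Rd$, $f\mapsto f\circ\widehat\nu_k$. For a homogeneous ideal $I\triangleleft\Rd$, the ideal $I':=\varphi^{-1}(I)$ is homogeneous as well. We write $S_\alpha$ for the compression of $M_{y_\alpha}$ to $Q_{I'}$.

We begin by identifying $Q_{I'}$. For radical ideals, the next lemma is the first step of the proof in \cite{AGG26}.

\begin{lemma}\label{lem:unitary}
There is a unitary $U:Q_I^{(k)}\to Q_{I'}$ with $U^*S_\alpha U=\lambda_\alpha R^\alpha|_{Q_I^{(k)}}$ for all $|\alpha|=k$.
\end{lemma}

\begin{proof}
Let $V_l$ be the adjoint of $\varphi:(H_{N_k}^2)_l\to(H_d^2)_{kl}$. By \eqref{eq:kernel}, it sends $\langle\,\cdot\,,\zeta\rangle^{kl}$ to $\langle\,\cdot\,,\widehat\nu_k(\zeta)\rangle^l$, which $\varphi$ sends back to $\langle\,\cdot\,,\zeta\rangle^{kl}$. Thus, $V:=\bigoplus_lV_l$ is an isometry from $(H_d^2)^{(k)}$ into $H_{N_k}^2$, and $V^*=\varphi$ on polynomials. For $f\in(H_{N_k}^2)_l$ we have
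\[
f\in I'\iff V^*f\perp(Q_I)_{kl}\iff f\perp V(Q_I)_{kl}.
\]
So $V$ restricts to a unitary $U:Q_I^{(k)}\to Q_{I'}$. As $\varphi(y_\alpha f)=\lambda_\alpha z^\alpha\varphi(f)$, the operator $V^*M_{y_\alpha}V$ is multiplication by $\lambda_\alpha z^\alpha$. Compressing to $Q_I^{(k)}$ gives the formula.
\end{proof}

The heart of the matter is the following purely algebraic statement.

\begin{prop}\label{prop:core}
Let $Q$ be a graded module, and let $\J$ be a two-sided ideal of $\mathbb B(Q)$ containing $1-\sum_iR_iR_i^*$. The following are equivalent:
\begin{enumerate}
\item[(a)] $[R_i^*,R_j]\in\J$ for all $i,j$;
\item[(b)] $[R_u^*,R_v]E_0\in\J$ for all words $u,v$ of length $k$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\equiv$ for equality modulo $\J$. If each $R_i^*$ commutes with each $R_j$ modulo $\J$, then so do their products. Hence, (a) implies (b).

For the converse, iterating $\sum_iR_iR_i^*\equiv1$ gives $\sum_{|w|=t}R_wR_w^*\equiv1$ for every $t\geq0$. This yields two identities, for all words $u,v$, all letters $i,j$ and all $t\geq0$:
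\begin{align}
[R_u^*,R_v]&\equiv\sum_{|a|=|b|=t}R_a\,[R_{ua}^*,R_{vb}]\,R_b^*,\label{eq:first}\\
[R_i^*,R_j]&\equiv\sum_{|w|=t}\Big([R_{wi}^*,R_{wj}]-R_i^*\,[R_w^*,R_w]\,R_j\Big).\label{eq:second}
\end{align}
Indeed, since the $R_i$ commute, the summands on the right are, respectively,
\[
(R_aR_a^*)R_u^*R_v(R_bR_b^*)-R_v(R_{ab}R_{ab}^*)R_u^*
\qquad\text{and}\qquad
R_i^*(R_wR_w^*)R_j-R_j(R_wR_w^*)R_i^*,
\]
and each expression in parentheses sums to $1$ modulo $\J$.

Now assume (b). Let $|u|=|v|=s$ with $0\leq s\leq k$, and multiply \eqref{eq:first}, for $t=k-s$, on the right by $E_{-s}$. By \eqref{eq:grading} we have $R_b^*E_{-s}=E_0R_b^*$, so (b) gives
\begin{equation}\label{eq:middle}
[R_u^*,R_v]E_{-s}\equiv0,\qquad|u|=|v|=s.
\end{equation}
Next, let $1\leq s\leq k$ and multiply \eqref{eq:second}, for $t=s-1$, on the right by $E_{-s}$. We obtain
\[
[R_i^*,R_j]E_{-s}\equiv\sum_{|w|=s-1}\Big([R_{wi}^*,R_{wj}]E_{-s}-R_i^*\,[R_w^*,R_w]E_{-(s-1)}\,R_j\Big)\equiv0,
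\]
by \eqref{eq:middle} for the lengths $s$ and $s-1$. Summing over $s=1,\ldots,k$ gives (a).
\end{proof}

The main result follows at once.

\begin{theorem}\label{thm:main}
Let $I\triangleleft\Rd$ be a homogeneous ideal, $k\geq1$ and $0<p\leq\infty$. Then, $Q_I$ is $p$-essentially normal if and only if $Q_{I'}$ is. If $I=I(X)$ for a projective variety $X$, then $Q_{I'}=Q_{\nu_k(X)}$, and the GAD conjecture holds for $X$ if and only if it holds for $\nu_k(X)$.
\end{theorem}

\begin{proof}
By \eqref{eq:row}, Proposition \ref{prop:core} applies to $Q_I$ with $\J=\Sp$. Condition (a) is the $p$-essential normality of $Q_I$. Condition (b) is that of $Q_{I'}$, since Lemma \ref{lem:unitary} gives
\[
U^*[S_\alpha^*,S_\beta]U=\lambda_\alpha\lambda_\beta\,[(R^\alpha)^*,R^\beta]\big|_{Q_I^{(k)}},\qquad|\alpha|=|\beta|=k.
\]
A homogeneous polynomial $f$ vanishes on $\nu_k(X)$ exactly when $\varphi(f)$ vanishes on $X$, so $I(X)'=I(\nu_k(X))$. Finally, $\nu_k$ is an embedding, so $X$ and $\nu_k(X)$ have the same dimension. The conjecture therefore concerns the same range of $p$ for both.
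\end{proof}

We close with two examples on the scope of Proposition \ref{prop:core}. The first shows that its hypothesis cannot be replaced by contractivity. The second shows that it is not tied to the Drury--Arveson space.

\begin{example}
Let $R$ be the unilateral weighted shift with weights $1,\frac12,1,\frac12,\ldots$, and take $k=2$. Then $2R^2$ is the square of the unweighted shift, so $[(R^2)^*,R^2]$ has finite rank. However, $[R^*,R]$ is diagonal with entries eventually equal to $\pm\frac34$, and so it is not compact.
\end{example}

\begin{example}
Replace $H_d^2$ by the space with kernel $(1-\langle z,\zeta\rangle)^{-\sigma}$, where $\sigma\geq1$. The values $\sigma=d$ and $\sigma=d+1$ give the Hardy and Bergman spaces of the ball. Let $Q$ be the quotient by $I(X)$, and put $\delta:=\dim_\C\widehat X$. For $n\geq1$, the operator $1-\sum_iR_iR_i^*$ acts on $Q_n$ as the scalar $(\sigma-1)/(n+\sigma-1)$. The Hilbert polynomial of $X$ has degree $\delta-1$, so this operator lies in $\Sp$ for $p>\delta$. For such $p$, the module $Q$ is therefore $p$-essentially normal if and only if $Q^{(k)}$, with the tuple $(\lambda_\alpha R^\alpha)_{|\alpha|=k}$, is.
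\end{example}

\section{Open problems}
The proof of Proposition \ref{prop:core} suggests two questions.

\begin{enumerate}
\item The number of terms in \eqref{eq:first} and \eqref{eq:second} grows exponentially with $k$. What is the optimal dependence on $k$ when the Schatten norms of the commutators of $Q_I$ and $Q_{I'}$ are compared in high degrees?
\item Veronese powers make sense for noncommutative subproduct systems \cite{Ge25}, while both identities use that the $R_i$ commute. In that setting, which relations between the shifts and their adjoints, modulo compact operators, can be recovered from a single Veronese power?
\end{enumerate}

\end{document}
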